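\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{question}{Question}[section]

\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bG}{\boldsymbol{G}}

\begin{document}

\title{Character degree sums, character table sums, and a conjecture of Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $G$ be a finite group, let $T(G)$ be the sum of its irreducible character degrees, and let $s(G)$ be the sum of all entries of its character table. Fields conjectured in 1975 that $s(G) \geq T(G)$. We prove that this is false. We give a solvable counterexample for every odd prime power $q \geq 5$, the first having order $1500$, and infinitely many perfect groups with $s(G) < T(G)^{0.91}$. We also show that a non-abelian group can have $s(G) = T(G)$, contrary to a conjecture of Ayyer, Dey and Paul. We then prove their conjecture that $s(A_n) \leq 2T(A_n)$ for all $n$, and show that $s(G)/T(G)$ tends to $1$ over the finite simple groups. Finally, we show that the inequality of Fields holds for metabelian groups, and that $s(G) \geq T(G)^{2/3}$ in general.
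\\
\\
2020 {\it Mathematics Subject Classification:} 20C15, 20C30, 20C33
\end{abstract}

\section{Introduction}

For a finite group $G$, let $\Irr(G)$ be the set of its irreducible complex characters, and put $\Gamma_G = \sum_{\chi \in \Irr(G)} \chi$. The values of $\Gamma_G$ are the column sums of the character table. They are rational integers, and they may be negative. We study the two numbers
$$ T(G) = \Gamma_G(1) \quad \text{ and } \quad s(G) = \sum_{C} \Gamma_G(C),$$
where $C$ runs over the conjugacy classes of $G$. The first is the number of irreducible constituents of the regular representation, counted with multiplicity. Solomon \cite{So61} observed that the second is the corresponding number for the action of $G$ on itself by conjugation. When every representation of $G$ is real, as for the symmetric group $S_n$, the formula of Frobenius and Schur identifies $\Gamma_G(g)$ with the number of square roots of $g$, and so $s(G) \geq T(G)$.

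Fields \cite[Remark 3 after Theorem 2]{Fi75} conjectured that this inequality needs no hypothesis on $G$. Ayyer, Dey and Paul \cite[Conjectures 1.1 and 1.3]{AyDePa} returned to his conjecture and added two more, and we list the three together.

\begin{conjecture}[Fields; Ayyer, Dey and Paul] \label{Conj} Let $G$ be a finite group.
\begin{enumerate}
\item We have $s(G) \geq T(G)$.
\item If $s(G) = T(G)$, then $G$ is abelian.
\item If $G$ is an alternating group, then $s(G) \leq 2T(G)$.
\end{enumerate}
\end{conjecture}

Statements 1 and 2 are proved in \cite{AyDePa} for groups whose representations are all real, for generalized symmetric groups, and for nilpotent groups of class $2$, and they are verified there for all groups of order at most $200$. The same paper proves $s(G) \leq 2T(G)$ for the irreducible finite Coxeter groups, and suggests that this may hold for all finite simple groups. We settle all three statements here. The first two are false, and the third is true.

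To evaluate some of these sums, we use the method of Vinroot \cite{Vi09}, which goes back to Gow \cite{Go83, Go85}. One finds an automorphism for which the twisted Frobenius-Schur indicators are all known, and a sum of character degrees then becomes a count of involutions. For the symplectic group, these are the involutions of similitude $-1$. In Section \ref{Twisted}, we apply this to every column of the character table. It gives the inequality of Fields for many classical groups, and it gives exact values of $T(K)$ and $s(K)$ for the groups $K$ we need.

In Section \ref{Heis}, we let a subgroup $K$ of $\SL(2, \FF_q)$, of order prime to $q$, act on the Heisenberg group of order $q^3$. A twisting automorphism of $K$ which comes from an involution of similitude $-1$ can invert at most $q+1$ elements. Our groups $K$ have a twisting automorphism which inverts more than this, and the excess appears as a negative column sum at the center of the semidirect product. Theorem \ref{Counter} gives a counterexample to statement 1 for every odd $q \geq 5$. Theorem \ref{Power} shows that $s(G)$ is not even bounded below by a constant multiple of $T(G)^{0.91}$. Theorem \ref{Equal} disproves statement 2, and shows that the ratios $s(G)/T(G)$ are dense in the positive real numbers.

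The next two sections concern simple groups. Section \ref{Ineq} contains some estimates for symmetric groups. In Section \ref{Simple}, we use them to prove Theorem \ref{Alt}, which says that $T(A_n) < s(A_n) < 2T(A_n)$ for all $n \geq 4$. We then prove in Theorem \ref{AllSimple} that $s(G)/T(G) \rightarrow 1$ as $G$ runs over the non-abelian finite simple groups, using the Gelfand-Graev bound for $T(G)$ as in \cite[Section 7]{Vi09}. Thus at most finitely many simple groups have $s(G) > 2T(G)$. In Section \ref{Lower}, we prove statements 1 and 2 for metabelian groups, give a lower bound for $s(G)$ which holds for all finite groups, and state the questions we leave open.

\section{Twisted indicators and column sums} \label{Twisted}

Let $\sigma$ be an automorphism of $G$ with $\sigma^2 = 1$. The twisted Frobenius-Schur indicator of $\chi \in \Irr(G)$ is
$$ \ep_{\sigma}(\chi) = \frac{1}{|G|} \sum_{x \in G} \chi(x \sigma(x)),$$
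and it equals $0$, $1$ or $-1$ by a theorem of Kawanaka and Matsuyama \cite{KaMa90}. Let $N_{\sigma}(g)$ be the number of $x \in G$ with $x\sigma(x) = g$, so that $N_{\sigma}(1)$ is the number of elements inverted by $\sigma$. The following consequence is standard. It is used in \cite{AyDePa} for $\sigma = 1$, and for generalized symmetric groups.

\begin{proposition} \label{Count} Suppose that $N_{\sigma}(1) = T(G)$. Then $\Gamma_G = N_{\sigma}$. In particular $s(G) \geq T(G)$, and the inequality is strict unless $G$ is abelian.
\end{proposition}
\begin{proof} Replacing $x$ by $hx\sigma(h)^{-1}$ shows that $N_{\sigma}$ is a class function, and so $N_{\sigma} = \sum_{\chi} \ep_{\sigma}(\chi) \bar{\chi}$. Evaluating at $1$, we see that the hypothesis forces every indicator to be $1$. Hence $\Gamma_G = N_{\sigma} \geq 0$. If $s(G) = T(G)$, then $x\sigma(x) = 1$ for all $x$, so inversion is an automorphism and $G$ is abelian.
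\end{proof}

For odd $q$, such an automorphism exists for the general linear groups \cite{Go83}, and for the orthogonal and symplectic groups \cite{Go85, Vi05} (see \cite[Sections 3 and 4]{Vi09}). We carry out the count in three small cases. Recall that the dicyclic group of order $4m$ is $\langle a, b \mid a^{2m} = 1,\ b^2 = a^m,\ bab^{-1} = a^{-1} \rangle$.

\begin{lemma} \label{Values} The following hold.
\begin{enumerate}
\item If $K$ is dihedral of order $2m$, with $m$ odd, then $T(K) = m+1$ and $s(K) = (3m+1)/2$.
\item If $K$ is dicyclic of order $4m$, then $T(K) = 2m+2$ and $s(K) = T(K) + 2\lfloor m/2 \rfloor$.
\item If $K = \SL(2, \FF_q)$ with $q$ odd, then $T(K) = q(q+1)$. The difference $s(K) - T(K)$ is $q+3$ if $q \equiv 1 \pmod 4$, and is $q-1$ if $q \equiv 3 \pmod 4$.
\end{enumerate}
\end{lemma}
\begin{proof} In case 1, there are two linear characters and $(m-1)/2$ characters of degree $2$, and Proposition \ref{Count} applies with $\sigma = 1$. The nontrivial squares are the nontrivial rotations. They form $(m-1)/2$ classes, and each has one square root.

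In case 2, there are four linear characters and $m-1$ of degree $2$. Let $\sigma$ fix $a$ and invert $b$. Then $x\sigma(x)$ is $a^{2j}$ for $x = a^j$, and is $1$ for $x = a^jb$. So $N_{\sigma}(1) = 2m+2 = T(K)$. Away from the identity, $N_{\sigma}$ is $2$ on the $\lfloor m/2 \rfloor$ nontrivial classes in $\langle a^2 \rangle$, and is $0$ elsewhere.

In case 3, the value of $T(K)$ is the rank one case of the formula in \cite[Theorem 3.1]{Vi09}. Let $\sigma$ be conjugation by $d = \mathrm{diag}(1,-1)$. Since $x\sigma(x) = (xd)^2$, the number $N_{\sigma}(g)$ counts the matrices $y$ with $\det y = -1$ and $y^2 = g$. A matrix $y$ of determinant $-1$ and trace $t$ satisfies $y^2 = ty + I$. Those with $y^2 = I$ are the $q(q+1)$ conjugates of $d$, so Proposition \ref{Count} applies.

If $g \neq I$, then $t \neq 0$ and $y = (g-I)/t$, and taking traces gives $t^2 = \tr(g) - 2$. Conversely, any nonzero $t$ satisfying this equation gives a solution, because $\det(g-I) = 2 - \tr(g)$. So $N_{\sigma}(g) = 2$ if $\tr(g) - 2$ is a nonzero square, and $N_{\sigma}(g) = 0$ otherwise. There are $(q-1)/2$ such traces, and $-2$ is one of them exactly when $q \equiv 1 \pmod 4$. There are three classes of trace $-2$, and one class of each trace other than $\pm 2$. The formula follows.
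\end{proof}

For a character $\phi$ of $G$, let $\ell(\phi) = \sum_{\chi \in \Irr(G)} \langle \phi, \chi \rangle$ be its number of irreducible constituents. The function $\ell$ is additive, unchanged by inflation, and multiplicative on outer tensor products. The conjugation character of $G$ is $\pi_G = \sum_{\chi} \chi\bar{\chi}$, with values $\pi_G(g) = |C_G(g)|$. Thus $\langle \pi_G, \chi \rangle = \sum_C \bar{\chi}(C)$, and we recover Solomon's formula
\begin{equation} \label{Length}
s(G) = \ell(\pi_G) = \sum_{\chi \in \Irr(G)} \ell(\chi \bar{\chi}).
\end{equation}
Both $s$ and $T$ are multiplicative on direct products, and we also need a version of this for central products. Given a central subgroup $Z$ of $G$ and $\lambda \in \Irr(Z)$, put
$$ T_{\lambda} = \sum_{\chi \in \Irr(G | \lambda)} \chi(1), \qquad s_{\lambda} = \sum_{\chi \in \Irr(G | \lambda)} \ell(\chi\bar{\chi}),$$
where $\Irr(G | \lambda)$ is the set of irreducible characters lying over $\lambda$. Let $G^{\circ n}$ be the quotient of $G^n$ by the subgroup $\{(z_1, \ldots, z_n) \in Z^n \mid z_1 \cdots z_n = 1\}$.

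\begin{lemma} \label{Central} For all $n \geq 1$, we have $T(G^{\circ n}) = \sum_{\lambda} T_{\lambda}^n$ and $s(G^{\circ n}) = \sum_{\lambda} s_{\lambda}^n$.
\end{lemma}
\begin{proof} The irreducible characters of $G^{\circ n}$ are the products $\chi = \chi_1 \times \cdots \times \chi_n$ in which all the $\chi_i$ lie over the same $\lambda$. For these, $\ell(\chi\bar{\chi}) = \prod_i \ell(\chi_i \bar{\chi}_i)$. Now apply (\ref{Length}).
\end{proof}

\section{Character table sums for extensions of Heisenberg groups} \label{Heis}

Let $q$ be a power of an odd prime, and let $V = \FF_q^2$. The Heisenberg group $E_q$ is the set $V \times \FF_q$ with the product
$$ (v, a)(w, b) = \big(v + w,\ a + b + \tfrac{1}{2} \det(v, w) \big).$$
Its center is $Z = \{0\} \times \FF_q$. The group $\SL(2, \FF_q)$ acts on $E_q$ through the first coordinate, and fixes $Z$ pointwise.

Let $K$ be a subgroup of $\SL(2, \FF_q)$ of order prime to $q$. An element of $\SL(2, \FF_q)$ with an eigenvalue $1$ is unipotent, so $K$ acts freely on the nonzero vectors of $V$, and likewise on the nontrivial characters of $V$. In each case the number of orbits is $r = (q^2-1)/|K|$.

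\begin{proposition} \label{Formula} Let $G = E_q \rtimes K$, and let $\lambda$ be a nontrivial character of $Z$. Then
\begin{align*}
T_1 & = T(K) + q^2 - 1, & s_1 & = s(K) + r\big(T(K) + |K| - 1\big), \\
T_{\lambda} & = q\,T(K), & s_{\lambda} & = s(K) + q^2 - 1.
\end{align*}
Consequently,
\begin{equation} \label{Diff}
s(G) - T(G) = q\big(s(K) - T(K)\big) + r\big(T(K) - 1\big) - (q-1)^2 \big(T(K) - q - 1\big).
\end{equation}
\end{proposition}
\begin{proof} Let $H = G/Z = V \rtimes K$. By Clifford theory, $\Irr(H)$ consists of the characters inflated from $K$, together with $r$ characters of degree $|K|$ induced from nontrivial characters of $V$. This gives $T_1$. It also shows that if $\phi$ is any character of $H$, and $\phi^V$ is the character of $K$ afforded by the $V$-fixed vectors, then
\begin{equation} \label{Fixed}
\ell(\phi) = \ell(\phi^V) + \frac{\phi(1) - \phi^V(1)}{|K|}.
\end{equation}

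Let $\theta$ be one of the $r$ induced characters. Its module is a direct sum of lines $L$ which afford distinct characters of $V$ and are permuted regularly by $K$. The $V$-fixed subspace in the module of $\theta\bar{\theta}$ is the sum of the lines $L \otimes L^*$, so it affords the regular character of $K$. By (\ref{Fixed}), we have $\ell(\theta\bar{\theta}) = T(K) + |K| - 1$. The characters inflated from $K$ contribute $s(K)$ to $s_1$, and the formula for $s_1$ follows.

There is a unique irreducible character of $E_q$ over $\lambda$. It has degree $q$ and vanishes off $Z$. It is $K$-invariant, and since $|K|$ is prime to $q$, it extends to a character $\omega$ of $G$ \cite[Corollary 8.16]{Is76}. By Gallagher's theorem \cite[Corollary 6.17]{Is76}, the members of $\Irr(G | \lambda)$ are the distinct characters $\omega\psi$ with $\psi \in \Irr(K)$. Hence $T_{\lambda} = qT(K)$ and $s_{\lambda} = \ell(\omega\bar{\omega}\pi_K)$.

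The character $\omega\bar{\omega}$ of $H$ restricts to the regular character of $V$, so its $V$-fixed subspace is a line. Since $\omega\bar{\omega}$ contains the trivial character of $H$, the group $K$ acts trivially on this line. Therefore $\omega\bar{\omega}\pi_K$ has degree $q^2|K|$, and $(\omega\bar{\omega}\pi_K)^V = \pi_K$. Now (\ref{Fixed}) gives $s_{\lambda} = s(K) + q^2 - 1$.

Finally, $s(G) - T(G) = (s_1 - T_1) + (q-1)(s_{\lambda} - T_{\lambda})$, and this rearranges to (\ref{Diff}).
\end{proof}

The last term of (\ref{Diff}) comes from the $q-1$ nontrivial elements $z \in Z$, for which
$$ \Gamma_G(z) = T_1 - T_{\lambda} = -(q-1)\big(T(K) - q - 1\big).$$
The involution count gives an interpretation of a negative value. Suppose that $K$ satisfies the hypothesis of Proposition \ref{Count}, with $\sigma$ given by conjugation by an involution $d \in \GL(2, \FF_q)$ of determinant $-1$. Then $T(K)$ is the number of involutions in the coset $Kd$. Each of them fixes a line pointwise, and no two fix the same line in this way, since $K$ acts freely. So $T(K) \leq q+1$. When the value is negative, a twisting automorphism of $K$ therefore does not come from such a similitude.

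The normalizer in $\SL(2, \FF_q)$ of a cyclic subgroup of order $q+1$ is dicyclic of order $2(q+1)$, and the automorphism in Lemma \ref{Values}(2) inverts $q+3$ of its elements. This small excess is enough.

\begin{theorem} \label{Counter} Let $q \geq 5$ be a power of an odd prime, let $K$ be a dicyclic subgroup of $\SL(2, \FF_q)$ of order $2(q+1)$, and let $G_q = E_q \rtimes K$. Put $\delta = 0$ if $q \equiv 1 \pmod 4$, and $\delta = 1$ otherwise. Then
$$ T(G_q) = q^3 + 3q^2 - 2q + 2 \quad \text{ and } \quad s(G_q) = T(G_q) - (q-1)(q-3) + \delta q.$$
In particular $s(G_q) < T(G_q)$, and the conjecture of Fields is false.
\end{theorem}
\begin{proof} By Lemma \ref{Values}(2) with $m = (q+1)/2$, we have $T(K) = q+3$ and $s(K) - T(K) = (q-1)/2 + \delta$. Also $r = (q-1)/2$. Proposition \ref{Formula} gives
$$ T(G_q) = (q^2 + q + 2) + (q-1)q(q+3),$$
which is the stated value, and
$$ s(G_q) - T(G_q) = \frac{q(q-1)}{2} + \delta q + \frac{(q-1)(q+2)}{2} - 2(q-1)^2 = -(q-1)(q-3) + \delta q.$$
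This is at most $-(q^2 - 5q + 3)$, which is negative for $q \geq 5$.
\end{proof}

The group $G_5$ has order $1500$, and its character table has degree sum $192$ and total sum $184$. The four nontrivial central classes have column sum $-8$, the two classes in $E_5 \setminus Z$ have column sum $7$, and the classes outside $E_5$ contribute $10$ in total.

Larger excesses come from the embeddings $\SL(2, \FF_3) < \SL(2, \FF_5)$ and $\SL(2, \FF_5) < \SL(2, \FF_{11})$, which exist by Dickson's theorem \cite[II.8.27]{Hu67}. Put
$$ X = E_5 \rtimes \SL(2, \FF_3) \quad \text{ and } \quad Y = E_{11} \rtimes \SL(2, \FF_5).$$
In both cases $r = 1$. Lemma \ref{Values}(3) and Proposition \ref{Formula} give the following values.
\begin{equation} \label{Table}
\begin{array}{c|cc|cccc|cc}
G & T(K) & s(K) & T_1 & T_{\lambda} & s_1 & s_{\lambda} & T(G) & s(G) \\ \hline
X & 12 & 14 & 36 & 60 & 49 & 38 & 276 & 201 \\
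Y & 30 & 38 & 150 & 330 & 187 & 158 & 3450 & 1767
\end{array}
\end{equation}

\begin{theorem} \label{Power} The groups $X^{\circ n}$ are solvable, the groups $Y^{\circ n}$ are perfect, and
$$ \lim_{n \rightarrow \infty} \frac{\log s(X^{\circ n})}{\log T(X^{\circ n})} = \frac{\log 49}{\log 60} < 0.951, \qquad \lim_{n \rightarrow \infty} \frac{\log s(Y^{\circ n})}{\log T(Y^{\circ n})} = \frac{\log 187}{\log 330} < 0.903.$$
\end{theorem}
\begin{proof} The group $X$ is solvable. The group $Y$ is perfect, since $K = \SL(2, \FF_5)$ is perfect, $[V, K] = V$, and $Z = [E_{11}, E_{11}]$. These properties pass to quotients of direct powers. By Lemma \ref{Central} and (\ref{Table}), we have
\begin{align*}
T(X^{\circ n}) & = 36^n + 4 \cdot 60^n, & s(X^{\circ n}) & = 49^n + 4 \cdot 38^n, \\
T(Y^{\circ n}) & = 150^n + 10 \cdot 330^n, & s(Y^{\circ n}) & = 187^n + 10 \cdot 158^n,
\end{align*}
and the limits follow.
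\end{proof}

A failure of statement 1 of Conjecture \ref{Conj} does not by itself contradict statement 2. However, the examples above can be balanced exactly.

\begin{theorem} \label{Equal} Let $D$ be the dihedral group of order $30$. The non-abelian group $G = G_{13} \times X \times D$ satisfies $s(G) = T(G)$. Moreover, the ratios $s(G)/T(G)$, for $G$ solvable, are dense in $(0, \infty)$.
\end{theorem}
\begin{proof} Theorem \ref{Counter} gives $T(G_{13}) = 2680$ and $s(G_{13}) = 2560$. Together with (\ref{Table}) and Lemma \ref{Values}(1), this gives
$$ \frac{s(G)}{T(G)} = \frac{2560}{2680} \cdot \frac{201}{276} \cdot \frac{23}{16} = \frac{64}{67} \cdot \frac{67}{92} \cdot \frac{23}{16} = 1.$$
The ratio for $G_5^a \times S_3^b$ is $(23/24)^a(5/4)^b$. The numbers $\log(23/24)$ and $\log(5/4)$ have opposite signs and an irrational quotient, so the additive semigroup they generate is dense in $\mathbb{R}$.
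\end{proof}

\section{Inequality lemmas} \label{Ineq}

This section prepares for Section \ref{Simple}. For any finite group $G$, put $D(G) = \sum_{C \neq \{1\}} |C|^{-1}$, where $C$ runs over the nontrivial conjugacy classes. If $\phi$ is a class function, then $\sum_C |C| \, |\phi(C)|^2 = |G| \langle \phi, \phi \rangle$, and so the Cauchy-Schwarz inequality gives
\begin{equation} \label{CS}
\Big| \sum_{C \neq \{1\}} \phi(C) \Big|^2 \leq \langle \phi, \phi \rangle \, |G| \, D(G).
\end{equation}

Let $\rho(g)$ be the number of square roots of $g$ in $S_n$, so that $\rho = \Gamma_{S_n}$. We also write $\rho(\mu)$ for its value on the class of cycle type $\mu$, and $z_{\mu}$ for the centralizer order of that class. Put $i_n = T(S_n)$ and $s_n = s(S_n)$, with $i_0 = s_0 = 1$. The recurrence $i_n = i_{n-1} + (n-1)i_{n-2}$ implies that
\begin{equation} \label{Inv}
i_n \geq 2i_{n-1}, \quad i_n \geq n \, i_{n-2} \quad (n \geq 2), \qquad \text{and} \qquad i_0 + \cdots + i_n \leq 2i_n \quad (n \geq 0).
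\end{equation}
The values $s_1, \ldots, s_{12}$, listed in \cite[Section 3]{AyDePa}, are
\begin{equation} \label{SnValues}
1,\ 2,\ 5,\ 13,\ 31,\ 89,\ 259,\ 842,\ 2810,\ 10020,\ 37266,\ 145373.
\end{equation}
Our first lemma is a variant of the bound $s_n \leq i_n + i_{n-1}$ given there.

\begin{lemma} \label{SnBound} For $n \geq 4$, we have $s_n \leq i_n + 6i_{n-2}$.
\end{lemma}
\begin{proof} We use induction on $n$. We may assume that $s_m \leq 2i_m$ for all $m < n$, by (\ref{SnValues}) when $m \leq 5$, and by the induction hypothesis and (\ref{Inv}) when $m \geq 6$.

Let $g \neq 1$, let $j \geq 2$ be the length of a longest cycle of $g$, and fix a point $\alpha$ in such a cycle. Let $x$ be a square root of $g$. If $x$ preserves this cycle, then $j$ is odd and $x$ is determined on the cycle. Otherwise $x$ interchanges it with another $j$-cycle, and is determined on these two cycles by $x(\alpha)$, for which there are at most $n-j$ choices. In either case, $x$ restricts to a square root of $g$ on the remaining points. Summing over the cycle types of $g$, we obtain
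$$ s_n - i_n \leq \sum_{3 \leq j \leq n} s_{n-j} + \sum_{2 \leq j \leq n/2} (n-j) s_{n-2j}.$$
In the second sum, $(n-j)i_{n-2j} \leq (n-j)i_{n-j-2} \leq i_{n-j}$. So (\ref{Inv}) gives
$$ s_n - i_n \leq 4i_{n-3} + (2i_{n-2} + 4i_{n-3}) \leq 6i_{n-2}. \qedhere$$
\end{proof}

Let $\mathcal{O}_n$ be the set of partitions of $n$ into distinct odd parts, and put $d_n = |\mathcal{O}_n|$. Such a partition is determined by its set of parts greater than $1$, so $d_n \leq 2^{n/2}$. Define integers $c_k$ by $c_0 = 1$, $c_1 = 0$, and $c_k = k(c_0 + \cdots + c_{k-2})$ for $k \geq 2$. The values $c_2, \ldots, c_{13}$ are
$$ 2,\ 3,\ 12,\ 30,\ 108,\ 336,\ 1248,\ 4428,\ 17400,\ 67848,\ 282816,\ 1188408.$$
Put
$$ W_n = \sum_{k=3}^n c_k \, (n-k)! + 3\sum_{\mu \in \mathcal{O}_n} z_{\mu}.$$

\begin{lemma} \label{ClassBound} For $n \geq 3$, we have $n! \, D(A_n) \leq W_n$. For $n \geq 13$, we have $W_n < 6(n-3)!$.
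\end{lemma}
\begin{proof} Deleting a largest part from a partition $\nu$ of $k$ divides $z_{\nu}$ by a factor of at most $k$. By induction, the sum of $z_{\nu}$ over the partitions $\nu$ of $k$ with no part $1$ is at most $c_k$. A nontrivial even cycle type $\mu \notin \mathcal{O}_n$ gives one class of $A_n$ and contributes $z_{\mu}$ to $n! \, D(A_n)$. A type $\mu \in \mathcal{O}_n$ gives two classes and contributes $4z_{\mu}$. Sorting the types by the number $k \geq 3$ of points moved proves the first claim.

Now let $n \geq 13$, and put $b_k = c_k/(k-3)!$. Then
$$ \frac{1}{(n-3)!} \sum_{k=3}^n c_k \, (n-k)! = \sum_{k=3}^n b_k \binom{n-3}{k-3}^{-1}.$$
Each term with $k \leq 13$ is non-increasing in $n$, and at $n = 13$ these terms have sum $19204152/10! < 5.3$. From $c_{k+1}/(k+1) = c_k/k + c_{k-1}$, we obtain
$$ b_{k+1} = \frac{k+1}{k(k-2)} \, b_k + \frac{k+1}{(k-2)(k-3)} \, b_{k-1} \leq \frac{b_k + b_{k-1}}{7} \qquad (k \geq 13).$$
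As $b_{12} < 0.8$ and $b_{13} < 0.4$, induction gives $b_k \leq 0.4 \cdot 2^{13-k}$ for $k \geq 12$. So the terms with $k \geq 14$ have sum at most $0.4$.

Lastly, if $\mu \in \mathcal{O}_n$, then $z_{\mu}$ is the product of the parts of $\mu$, which is at most $3^{n/3}$. So the second term of $W_n$ is at most $3 \cdot 2^{n/2} \cdot 3^{n/3}$, which is less than $(n-3)!/10$ for $n \geq 13$.
\end{proof}

The last lemma compares $d_n$ with the number of pairs of involutions.

\begin{lemma} \label{Pairs} For $n \geq 13$, we have $i_{n-3}^2 \geq 6 d_n (n-3)!$.
\end{lemma}
\begin{proof} Put $a_m = i_m^2/m!$. An ordered pair of elements of $S_m$ with square $1$ defines a graph on $m$ points, whose components are paths and even cycles with alternately colored edges. On $h$ labeled points there are $h!$ such paths, and $(h-1)!$ such cycles when $h$ is even. The exponential formula gives the known identity
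$$ \sum_{m \geq 0} a_m x^m = \frac{\exp(x/(1-x))}{\sqrt{1-x^2}} = \Big( \prod_{h \text{ odd}} \exp(x^h) \Big) \sum_{j \geq 0} e_j x^{2j},$$
where $\sum_j e_j y^j = \exp(y/(1-y)) (1-y)^{-1/2}$. For $j \geq 1$, the coefficient of $y^j$ in $\exp(y/(1-y))$ is $\sum_{h \geq 1} \binom{j-1}{h-1}/h!$. These coefficients form a non-decreasing sequence beginning $1, 1, \frac{3}{2}, \frac{13}{6}, \frac{73}{24}, \frac{167}{40}$ at $j = 0$. Hence the sequences $(a_m)$ and $(e_j)$ are non-decreasing, and for $j \geq 5$ we have
$$ e_j \geq \tfrac{167}{40} + \tfrac{1}{2} \cdot \tfrac{73}{24} + \tfrac{3}{8} \cdot \tfrac{13}{6} > 6.$$

The coefficients of $\prod_{h \text{ odd}} \exp(x^h)$ are at least those of $\prod_{h \text{ odd}} (1 + x^h) = \sum_m d_m x^m$. Suppose that $n \geq 37$. Since $1 + 3 + \cdots + 11 = 36$, every $\mu \in \mathcal{O}_n$ has largest part $h \geq 13$, and deleting this part leaves a member of $\mathcal{O}_{n-h}$. Summing over odd $h$ with $13 \leq h \leq n$, we obtain
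$$ a_{n-3} \geq \sum_h d_{n-h} \, e_{(h-3)/2} \geq 6\sum_h d_{n-h} \geq 6d_n.$$

For the remaining values of $n$, expanding $\prod_{h \text{ odd}}(1 + x^h)$ shows that $d_n \leq 4$ for $n \leq 15$, that $d_n \leq 8$ for $n \leq 22$, and that $d_n \leq 33$ for $n \leq 36$. From $i_{10} = 9496$, $i_{13} = 568504$ and $i_{20} = 23758664096$, we get $a_{10} > 24$, $a_{13} > 48$ and $a_{20} > 198$. Since $(a_m)$ is non-decreasing, this covers the ranges $13 \leq n \leq 15$, $16 \leq n \leq 22$ and $23 \leq n \leq 36$.
\end{proof}

\section{Character table sums for finite simple groups} \label{Simple}

Some alternating groups have negative column sums \cite{AyDePa}, so Proposition \ref{Count} does not apply to them. We count square roots in $S_n$ instead, and treat the characters which split on $A_n$ as an error term. Since $A_n$ is abelian for $n \leq 3$, the following result contains statement 3 of Conjecture \ref{Conj}.

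\begin{theorem} \label{Alt} For all $n \geq 4$, we have $T(A_n) < s(A_n) < 2T(A_n)$. For $n \geq 13$, we have $s(A_n) < (1 + 13/n)T(A_n)$.
\end{theorem}
\begin{proof} The character tables of $A_4$ and $A_5$ give $(T, s) = (6, 8)$ and $(16, 19)$, so let $n \geq 6$. Let $\Delta$ be the restriction to $A_n$ of the sum of the characters of $S_n$ labeled by self-conjugate partitions. There are $d_n$ of these, and $\Delta$ is a sum of $2d_n$ distinct irreducible characters. Every other irreducible character of $A_n$ is the restriction of exactly two members of $\Irr(S_n)$. Therefore
$$ 2\Gamma_{A_n} = \rho + \Delta \quad \text{ on } A_n.$$
Let $P$ and $Q$ be the sums of $\rho$ and of $\Delta$ over the nontrivial classes of $A_n$. Then
\begin{equation} \label{PQ}
2\big(s(A_n) - T(A_n)\big) = P + Q \quad \text{ and } \quad 2T(A_n) \geq i_n.
\end{equation}
The function $\rho$ vanishes on odd permutations, and it equals $1$ on the cycle types in $\mathcal{O}_n$, which are the ones that split in $A_n$. Hence $P = s_n - i_n + d_n$. By (\ref{CS}) and Lemma \ref{ClassBound},
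$$ Q^2 \leq 2d_n \cdot \frac{n!}{2} \cdot D(A_n) \leq d_n W_n.$$
We claim that
\begin{equation} \label{Claim}
d_n W_n < P^2 \quad \text{ and } \quad 2P \leq i_n.
\end{equation}
For $6 \leq n \leq 12$, this is read off from the following table, which is computed from (\ref{SnValues}) and the definition of $W_n$.
$$
\begin{array}{c|rrrrrrr}
n & 6 & 7 & 8 & 9 & 10 & 11 & 12 \\ \hline
i_n & 76 & 232 & 764 & 2620 & 9496 & 35696 & 140152 \\
d_n & 1 & 1 & 2 & 2 & 2 & 2 & 3 \\
P & 14 & 28 & 80 & 192 & 526 & 1572 & 5224 \\
W_n & 195 & 669 & 2694 & 11388 & 56382 & 325752 & 2283963
\end{array}
$$

Let $n \geq 13$. A $3$-cycle has $i_{n-3}$ square roots, so $P \geq i_{n-3}$. Lemmas \ref{ClassBound} and \ref{Pairs} give
$$ d_n W_n < 6d_n(n-3)! \leq i_{n-3}^2 \leq P^2.$$
Also $d_n \leq 2^{n/2} \leq 2^{n-4} \leq i_{n-2}/2$, so Lemma \ref{SnBound} and (\ref{Inv}) give
\begin{equation} \label{PBound}
2P \leq 13 \, i_{n-2} \leq \frac{13}{n} \, i_n.
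\end{equation}
This proves (\ref{Claim}). In particular $|Q| < P$, and (\ref{PQ}) yields
$$ 0 < \frac{s(A_n) - T(A_n)}{T(A_n)} < \frac{2P}{i_n}.$$
Both assertions now follow from (\ref{Claim}) and (\ref{PBound}).
\end{proof}

We turn to groups of Lie type. With finitely many exceptions, a simple group of Lie type has the form $S = \bG^F/Z(\bG^F)$, where $\bG$ is a simply connected simple algebraic group in characteristic $p$, and $F$ is a Steinberg endomorphism. Let $l$ be the rank of $\bG$. Let $q$ be the absolute value of the eigenvalues of $F$ on the character group of an $F$-stable maximal torus, so that $q \geq \sqrt{2}$. Write $k(G)$ for the number of conjugacy classes of $G$. We use four published results.
\begin{enumerate}
\item[(a)] We have $k(\bG^F) \leq 27.2 \, q^l$ (Fulman and Guralnick \cite[Theorem 1.1]{FuGu12}).
\item[(b)] If $\psi$ is a nondegenerate linear character of a Sylow $p$-subgroup $U$ of $\bG^F$, then the Gelfand-Graev character induced from $\psi$ is multiplicity-free (see \cite[Section 8.1]{Ca85} and \cite[Chapter 14]{DiMi91}).
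\item[(c)] For fixed $t > 1/2$, the sum of $|C|^{-t}$ over the nontrivial classes of $S$ tends to $0$ as $|S| \rightarrow \infty$ (Liebeck and Shalev \cite[Theorem 1.10]{LiSh05}).
\item[(d)] There is an absolute constant $c > 0$ such that every nontrivial irreducible character of $S$ has degree at least $cq^l$ (Landazuri and Seitz \cite{LaSe74}).
\end{enumerate}

\begin{theorem} \label{AllSimple} As $S$ runs over the non-abelian finite simple groups, $s(S)/T(S) \rightarrow 1$ as $|S| \rightarrow \infty$. In particular, $s(S) \leq 2T(S)$ with at most finitely many exceptions.
\end{theorem}
\begin{proof} By Theorem \ref{Alt} and the classification of finite simple groups, we may assume that $S = \bG^F/Z(\bG^F)$ as above. Taking $\phi = \Gamma_S$ in (\ref{CS}) gives
\begin{equation} \label{LieCS}
\Big( \frac{s(S)}{T(S)} - 1 \Big)^2 \leq \frac{k(S) \, |S|}{T(S)^2} \, D(S).
\end{equation}
The character of $\bG^F$ induced from the character $\psi \times 1$ of $U \times Z(\bG^F)$ is a summand of the Gelfand-Graev character. It factors through $S$ and has degree $|S|_{p'}$, so (b) gives $T(S) \geq |S|_{p'}$.

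By \cite[Section 2.9]{Ca85}, we have $|\bG^F| = q^N \prod_{j=1}^l (q^{m_j} - \zeta_j)$. Here $q^N = |S|_p$, the $\zeta_j$ are roots of unity, and the $m_j \geq 2$ are the degrees of the Weyl group, which satisfy $\sum_j m_j = N + l$. No degree occurs more than twice, and $|Z(\bG^F)| \leq l+1$. Hence
$$ \frac{T(S)^2}{|S|} \geq \frac{|S|_{p'}}{|S|_p} \geq \frac{q^l}{l+1} \prod_{m \geq 2} (1 - 2^{-m/2})^2,$$
and the infinite product is a positive constant. Since $k(S) \leq k(\bG^F)$, it follows from (a) that the right side of (\ref{LieCS}) is at most a constant times $(l+1)D(S)$.

The group $S$ acts nontrivially on each nontrivial class $C$, so $|C| \geq cq^l$ by (d). Therefore
$$ (l+1)D(S) \leq (l+1)(cq^l)^{-1/4} \sum_{C \neq \{1\}} |C|^{-3/4}.$$
The factor in front of the sum is bounded because $q \geq \sqrt{2}$, and the sum tends to $0$ by (c).
\end{proof}

\section{A lower bound and some questions} \label{Lower}

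The groups $G_q$ of Theorem \ref{Counter} have derived length $4$. Our next result shows that there is no counterexample of derived length $2$. It extends the result of \cite{AyDePa} on nilpotent groups of class $2$, and it covers all nilpotent groups of class $3$.

\begin{proposition} \label{Metabelian} If $G$ is metabelian and non-abelian, then $s(G) > T(G)$.
\end{proposition}
\begin{proof} Let $\chi \in \Irr(G)$. We first recall why $\chi$ is induced from a linear character of a normal subgroup (see \cite{Ba69}). Since $G'$ is abelian, we may choose a subgroup $H \geq G'$ which is maximal such that $\chi_H$ has a linear constituent $\lambda$. Then $H$ is normal in $G$. If $x \notin H$ fixed $\lambda$, then $\lambda$ would extend to $\langle H, x \rangle$, and all irreducible characters of that group over $\lambda$ would be linear. This contradicts the choice of $H$. So $H$ is the inertia group of $\lambda$, and $\chi = \lambda^G$.

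It follows that
$$ \chi\bar{\chi} = (\lambda \, \bar{\chi}_H)^G = \sum_{g \in G/H} \big(\lambda \, \overline{\lambda^g}\big)^G,$$
which is a sum of $|G:H| = \chi(1)$ characters. So $\ell(\chi\bar{\chi}) \geq \chi(1)$. If $\chi(1) > 1$, then the summand $(1_H)^G$ is reducible, and the inequality is strict. Now sum over $\chi$ and apply (\ref{Length}).
\end{proof}

Theorem \ref{Power} shows that a lower bound for $s(G)$ which is valid for all groups must involve a smaller power of $T(G)$. There is an elementary bound of this kind.

\begin{proposition} \label{TwoThirds} Every finite group $G$ satisfies $s(G) \geq T(G)^{2/3}$.
\end{proposition}
\begin{proof} The trivial character occurs $k(G)$ times in $\pi_G$, so $s(G) \geq k(G)$. The character $\pi_G$ has degree $|G|$, and each of its irreducible constituents has degree at most $|G|^{1/2}$, so $s(G) \geq |G|^{1/2}$. By the Cauchy-Schwarz inequality, $T(G)^2 \leq k(G)|G| \leq s(G)^3$.
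\end{proof}

Let $\theta$ be the largest real number such that $s(G) \geq T(G)^{\theta}$ for all finite groups $G$. The conjecture of Fields amounts to the assertion that $\theta = 1$. Theorem \ref{Power} and Proposition \ref{TwoThirds} show that
$$ \frac{2}{3} \leq \theta \leq \frac{\log 187}{\log 330} = 0.902\ldots.$$
We have not determined $\theta$, and we do not claim that $1500$ is the least order of a counterexample. Theorem \ref{AllSimple} also leaves the sign of $s(S) - T(S)$ undecided for a general simple group $S$ of Lie type. The following questions seem to us the natural next ones.

\begin{question} What is the value of $\theta$? Does $s(G) \geq T(G)$ hold when $G$ is nilpotent, when $G$ has derived length $3$, or when $G$ is simple?
\end{question}

\end{document}
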